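\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,esint}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\cO}{\overline{\Omega}}
\newcommand{\cL}{\mathcal{L}}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title{The Ambrosetti--Prodi problem\\ with a supercritical nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnote[0]{2020 AMS Subject Classification: 35J61, 35J25, 35B45, 35B35}
\footnote[0]{Keywords: Ambrosetti--Prodi problem, supercritical, stable solutions, multiple solutions, Joseph--Lundgren exponent}
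\renewcommand{\thefootnote}{\arabic{footnote}}

\begin{abstract}
We study the Dirichlet problem for $-\Delta u=f(u)+h+t\phi$ in a bounded domain of $\R^N$, where $f$ crosses the first eigenvalue but need not be convex, monotone, or Sobolev subcritical. By a theorem of Kazdan and Warner, a threshold $t^*$ separates existence from nonexistence. We find the optimal growth condition under which there is a classical solution for $t=t^*$. No condition is needed if $N\le 9$. The condition is that $f$ be subexponential if $N=10$, and that $f(s)=o(s^{p_{JL}})$ if $N\ge 11$, where $p_{JL}$ is the Joseph--Lundgren exponent. Under the same condition there are at least two solutions for $t$ slightly below $t^*$.
\end{abstract}

\section{Introduction}
We consider the Ambrosetti--Prodi problem
\begin{equation}\tag{$\mathrm{P}_t$}\label{P}
\left\{\begin{aligned}
-\Delta u&=f(u)+h(x)+t\phi(x)&&\text{in }\Omega,\\
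u&=0&&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
Here $N\ge 2$, $\Omega\subset\R^N$ is a bounded domain of class $C^3$, $t\in\R$, and $h,\phi\in C^\alpha(\cO)$ with $0<\alpha<1$ and $\phi>0$ in $\Omega$. The function $f\in C^1(\R)$ satisfies
\begin{equation}\label{AP}
\limsup_{s\to-\infty}\frac{f(s)}{s}<\lambda_1<\liminf_{s\to+\infty}\frac{f(s)}{s},
\end{equation}
where $\lambda_1$ is the first Dirichlet eigenvalue of $-\Delta$ in $\Omega$. Our main interest is in nonlinearities that grow faster than $s^{(N+2)/(N-2)}$. For these, the two usual tools for problem~\eqref{P}, a priori bounds for all solutions and the Palais--Smale condition, are not available.

Our goal is to decide when there is a number $t^*\in\R$ with the following four properties.
\begin{enumerate}[label={\rm(\Alph*)}]
\item Problem~\eqref{P} has a solution for $t<t^*$.
\item Problem~\eqref{P} has no solution for $t>t^*$.
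\item Problem~\eqref{P} has a solution for $t=t^*$.
\item For some $t_*<t^*$, problem~\eqref{P} has at least two solutions for $t_*<t<t^*$.
\end{enumerate}
The answer involves the growth condition
\begin{equation}\tag{G}\label{G}
\begin{cases}
\text{no restriction}&\text{if }N\le 9,\\
\log(1+|f(s)|)=o(s)\quad\text{as }s\to+\infty&\text{if }N=10,\\
f(s)=o(s^{p_{JL}})\quad\text{as }s\to+\infty&\text{if }N\ge 11,
\end{cases}
\end{equation}
where
\[
p_{JL}:=1+\frac{4}{N-4-2\sqrt{N-1}}>\frac{N+2}{N-2}
\]
is the exponent of Joseph and Lundgren \cite{JL}.

Problem~\eqref{P} has a long history. Ambrosetti and Prodi \cite{AP} counted the solutions exactly when $f$ is strictly convex and $f'$ stays below the second eigenvalue (see also \cite{BP}). Kazdan and Warner \cite{KW} proved (A) and (B) without any growth restriction, but their theorem does not cover $t=t^*$. Property (C), together with two solutions for all $t<t^*$, was obtained by Amann and Hess \cite{AH} for $f$ of linear growth, and by Dancer \cite{D} for growth exponents below $(N+1)/(N-1)$. Variational methods reach the subcritical range under further hypotheses \cite{dFS}, and also the critical power \cite{dFY}.

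Beyond the critical exponent, the stability method of Crandall and Rabinowitz \cite{CR} applies to convex nonlinearities that behave like a power or an exponential. See \cite{IOS} for a pure power with a forcing term on $\R^N$. As far as we know, (C) and (D) have remained open for general supercritical $f$, even convex ones.

We fix some notation. We write $d(x):=\operatorname{dist}(x,\partial\Omega)$, $\nu$ for the outer unit normal, $B(x,r)$ for open balls, and $B_r:=B(0,r)$. The symbol $\fint$ denotes an average. Let $e_1>0$ be a first Dirichlet eigenfunction, and let $\tau$ solve $-\Delta\tau=1$ in $\Omega$, $\tau=0$ on $\partial\Omega$. By the Hopf lemma, $e_1$ and $\tau$ are comparable to $d$. For $u\in C(\cO)$, let $\lambda(u)$ be the first Dirichlet eigenvalue of $-\Delta-f'(u)$ in $\Omega$.

\begin{Definition}
\begin{enumerate}[label={\rm(\roman*)}]
\item A \emph{solution} to problem~\eqref{P} is a classical solution $u\in C^{2,\alpha}(\cO)$. It is \emph{minimal} if it lies below every solution. It is \emph{stable} if $\lambda(u)\ge 0$, that is,
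\begin{equation}\label{stab}
\int_\Omega f'(u)\xi^2\,dx\le\int_\Omega|\nabla\xi|^2\,dx\qquad\text{for all }\xi\in H^1_0(\Omega).
\end{equation}
\item A \emph{supersolution} is a function $v\in W^{2,q}(\Omega)$, $q>N$, such that $v=0$ on $\partial\Omega$ and $-\Delta v\ge f(v)+h+t\phi$ a.e.\ in $\Omega$.
\item An \emph{energy solution} is a function $u\in H^1_0(\Omega)$ with $f(u)\in L^1(\Omega)$ that satisfies the equation in the sense of distributions.
\end{enumerate}
\end{Definition}

The first theorem needs no growth condition. Its first part is the result of \cite{KW}.

\begin{Theorem}\label{Thm1}
Assume \eqref{AP}. Then there is $t^*\in\R$ such that the following hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item Problem~\eqref{P} has a minimal solution $u^t$ for $t<t^*$, and no solution for $t>t^*$.
\item As $t\uparrow t^*$, the functions $u^t$ increase to an energy solution to problem~\eqref{P} with $t=t^*$.
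\end{enumerate}
\end{Theorem}

Our main result gives (C) and (D).

\begin{Theorem}\label{Thm2}
Assume \eqref{AP} and \eqref{G}, and let $t^*$ be as in Theorem~{\rm\ref{Thm1}}.
\begin{enumerate}[label={\rm(\roman*)}]
\item Problem~\eqref{P} with $t=t^*$ has a solution, and its solutions form a bounded subset of $C^{2,\alpha}(\cO)$. If $f$ is strictly convex, the solution is unique.
\item There is $t_*<t^*$ such that problem~\eqref{P} has at least two solutions for every $t\in(t_*,t^*)$.
\end{enumerate}
\end{Theorem}

Condition \eqref{G} is optimal for (C) in every domain. In particular, $o$ cannot be replaced by $O$ in either line of \eqref{G}.

\begin{Theorem}\label{Thm3}
Let $N\ge 10$ and $f(s)=e^s$, or let $N\ge 11$ and $f(s)=s_+^p$ with $p\ge p_{JL}$. Then for every $\Omega$ and $\phi$ there is $h\in C^1(\cO)$ such that problem~\eqref{P} with $t=t^*$ has no solution.
\end{Theorem}

\begin{Remark}
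\begin{enumerate}[label={\rm(\roman*)}]
\item Under \eqref{AP} and \eqref{G}, the range of $u\mapsto-\Delta u-f(u)$, defined on $\{u\in C^{2,\alpha}(\cO):u|_{\partial\Omega}=0\}$, is closed in $C^\alpha(\cO)$. Indeed, if $h$ lies in the closure of the range and $\phi\equiv 1$, then there is a supersolution for each $t<0$. Hence $t^*\ge 0$, and Theorems~\ref{Thm1} and \ref{Thm2} give a solution for $t=0$.
\item In general one cannot take $t_*=-\infty$ in (D). Let $\Omega$ be a ball, $N\ge 3$, $h=0$, and $f(s)=\varepsilon e^s$ with $\varepsilon>0$ small. Then $t^*>0$, but by \cite{GNN,JL} there is exactly one solution for $t=0$.
\end{enumerate}
\end{Remark}

The proofs rest on uniform estimates for stable solutions to $-\Delta u=f(u)+g(x)$. Minimal solutions are stable, so these estimates give (C). We also show that \emph{every} solution with $t=t^*$ is stable. The solution set at the threshold is therefore bounded, and a local version of the degree argument of \cite{AH,D} gives (D) without convexity.

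\begin{Remark}
The known estimates for stable solutions with a general nonlinearity concern the case $g=0$. Cabr\'e, Figalli, Ros-Oton, and Serra \cite{CFRS} proved H\"older estimates for $N\le 9$, in the interior for $f\ge 0$, and up to the boundary for nonnegative, nondecreasing, convex $f$. Cabr\'e \cite{C} gave quantitative proofs. Peng, Zhang, and Zhou \cite{PZZ} obtained the endpoint interior estimates for $N\ge 10$. Recently Huang, Zhou, and Zou \cite{HZZ} removed the sign condition in the interior, and announced work on the boundary. Le \cite{L} proved the global estimate for $3\le N\le 9$ and nondecreasing $f$ bounded below.

We use several ideas from these works. The test functions $|\nabla u|\eta$ and $(x\cdot\nabla u)\eta$ come from \cite{SZ} and \cite{CFRS}. Lemma~\ref{local} and the interior decay in Section~\ref{secinf} adapt arguments of \cite{CFRS,C}. Absorbing the energy of a boundary layer by means of a Rellich identity is due to \cite{L}, and a $W^{1,1}$ bound involving the primitive of $f$ also appears in \cite{HZZ}.

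Three further points are needed here. First, $g$ is only H\"older continuous, so the equation cannot be differentiated. Second, $f$ is not monotone, so its primitive is not controlled by the energy. We therefore use a Rellich field that is divergence free outside an interior ball. Third, we do not prove decay of the scaled energy at the boundary. A bound is enough, because of the Dirichlet condition.
\end{Remark}

Section~\ref{secmin} treats minimal solutions and their stability. Section~\ref{secen} gives a uniform energy estimate and proves Theorem~\ref{Thm1}. Sections~\ref{secmor} and \ref{secinf} give uniform Morrey and $L^\infty$ estimates. Theorems~\ref{Thm2} and \ref{Thm3} are proved in Sections~\ref{secT2} and \ref{secT3}. Standard linear theory (see \cite{GT}) is used without comment.

\section{Minimal solutions and their stability}\label{secmin}
Set
\[
\mathcal T:=\{t\in\R:\text{problem \eqref{P} has a solution}\},\qquad t^*:=\sup\mathcal T.
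\]
This section is devoted to the following proposition. Assertions (i)--(iii) are classical, and we include their short proofs.

\begin{Proposition}\label{basic}
Assume \eqref{AP}.
\begin{enumerate}[label={\rm(\roman*)}]
\item $t^*\in\R$ and $(-\infty,t^*)\subset\mathcal T$.
\item For $t\in\mathcal T$ there is a minimal solution $u^t$. It is stable and nondecreasing in $t$.
\item There is $M\ge 1$ such that every solution $u$ with $t\ge t^*-1$ satisfies $f(u)\ge-M$ in $\Omega$ and $\|u\|_{L^1(\Omega)}\le M$.
\item Every solution $u$ with $t=t^*$ satisfies $\lambda(u)=0$.
\end{enumerate}
\end{Proposition}

By \eqref{AP}, there are $0<\mu_1<\lambda_1<\mu_2$ and $C_0>0$ such that
\begin{equation}\label{lower}
f(s)\ge\mu s-C_0\qquad\text{for all }s\in\R,\ \mu\in[\mu_1,\mu_2].
\end{equation}

\begin{Lemma}\label{subsuper}
Let $T>0$. There is $\underline u\in C^{2,\alpha}(\cO)$, vanishing on $\partial\Omega$, such that the following hold for $|t|\le T$.
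\begin{enumerate}[label={\rm(\roman*)}]
\item $-\Delta\underline u\le f(\underline u)+h+t\phi-1$ in $\Omega$, and every supersolution lies above $\underline u$.
\item If problem~\eqref{P} has a supersolution, then it has a solution that lies below every supersolution.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $\underline u$ solve the Dirichlet problem for
\[
-\Delta\underline u=\mu_1\underline u-C_0-\|h\|_{L^\infty}-T\|\phi\|_{L^\infty}-1.
\]
The inequality in (i) follows from \eqref{lower}. A supersolution $v$ satisfies $(-\Delta-\mu_1)(v-\underline u)\ge 1$, so $v\ge\underline u$ because $\mu_1<\lambda_1$.

Monotone iteration from $\underline u$ gives the smallest solution $u$ between $\underline u$ and $v$. Let $\tilde v$ be another supersolution. The same iteration, with a shift constant suitable for both $v$ and $\tilde v$, gives a solution $\tilde u\le\min\{v,\tilde v\}$. Then $u\le\tilde u\le\tilde v$, which proves (ii).
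\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{basic}}]
Set $m:=\max_{[0,1]}|f|+\|h\|_{L^\infty}$. Choose $\chi\in C^\infty_c(\Omega)$ with $0\le\chi\le 1$ and with $\|1-\chi\|_{L^N}$ so small that the solution of $-\Delta v=m(1-\chi)$, $v|_{\partial\Omega}=0$, satisfies $0\le v\le 1$. If $t$ is so negative that $t\phi\le-m\chi$, then $v$ is a supersolution. Hence $\mathcal T\ne\emptyset$. A solution for one value of $t$ is a supersolution for all smaller values. Lemma~\ref{subsuper} now shows that $\mathcal T$ is an interval unbounded below, and that $u^t$ exists and is nondecreasing in $t$.

Every solution $u$ satisfies
\begin{equation}\label{teste1}
\lambda_1\int_\Omega ue_1\,dx=\int_\Omega(f(u)+h+t\phi)e_1\,dx.
\end{equation}
Using \eqref{lower} with $\mu=\lambda_1$, we get $t^*<\infty$. This proves (i).

Let $t\ge t^*-1$. Then $u\ge\underline u$, and \eqref{lower} gives $f(u)\ge-C$. Hence $\Delta u\le C$. By \eqref{teste1} and \eqref{lower} with $\mu=\mu_2$, we have $\int_\Omega ue_1\,dx\le C$. Therefore
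\[
\int_\Omega|u|\,dx\le\int_\Omega|\Delta u|\tau\,dx\le C\int_\Omega|\Delta u|e_1\,dx\le C\lambda_1\int_\Omega ue_1\,dx+C\le C,
\]
which is (iii).

Now let $u$ be a solution, and let $\psi>0$ be an eigenfunction for $\lambda:=\lambda(u)$. Then $\psi\in W^{2,q}(\Omega)$ for all $q<\infty$, and $\psi\ge cd$. As $\varepsilon\downarrow 0$,
\[
-\Delta(u-\varepsilon\psi)-f(u-\varepsilon\psi)-h-t\phi=\varepsilon(-\lambda+o(1))\psi
\]
uniformly in $\Omega$. If $\lambda<0$, then $u-\varepsilon\psi$ is a supersolution for small $\varepsilon$. This is impossible for $u=u^t$, so $u^t$ is stable and (ii) holds.

Finally, let $t=t^*$ and suppose that $\lambda\ne 0$. For large $k$, the function $z:=\tau+k\lambda\psi$ satisfies
\[
-\Delta z-f'(u)z=1-f'(u)\tau+k\lambda^2\psi\ge 1.
\]
Hence $-\Delta(u+\varepsilon z)\ge f(u+\varepsilon z)+h+t^*\phi+\varepsilon/2$ for small $\varepsilon>0$. Thus $u+\varepsilon z$ is a supersolution for some $t>t^*$, a contradiction. This proves (iv).
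\end{proof}

\section{Uniform energy estimates}\label{secen}
In Sections~\ref{secen}--\ref{secinf} we fix $M\ge 1$. We let $u\in C^{2,\alpha}(\cO)$ be any function that satisfies \eqref{stab} and
\begin{equation}\label{H}
\begin{gathered}
-\Delta u=f(u)+g\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,\\
\|g\|_{C^\alpha(\cO)}\le M,\qquad\|u\|_{L^1(\Omega)}\le M,\qquad f(u)\ge-M\quad\text{in }\Omega.
\end{gathered}
\end{equation}
The letters $C$ and $c$ denote positive constants that depend only on $N$, $\Omega$, $\alpha$, $f$, and $M$. We extend $u$ by zero outside $\Omega$. Note that
\begin{equation}\label{super}
\Delta u\le 2M,\qquad u\ge-2M\tau\qquad\text{in }\Omega.
\end{equation}
We first prove the following estimate, which holds in every dimension.

\begin{Proposition}\label{energy}
Assume \eqref{stab} and \eqref{H}. Then $\int_\Omega|\nabla u|^2\,dx\le C$.
\end{Proposition}

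We begin with an interior estimate.

\begin{Lemma}\label{local}
Let $B(x_0,4r)\subset\Omega$ and $q:=2N/(N-1)$. Set
\[
\Theta:=\min\left\{\fint_{B(x_0,4r)}|u|\,dx,\ \fint_{B(x_0,4r)}|(x-x_0)\cdot\nabla u|\,dx\right\}.
\]
Then
\[
\left(\fint_{B(x_0,r)}|\nabla u|^q\,dx\right)^{2/q}+r\fint_{B(x_0,r)}|\nabla u||\Delta u|\,dx\le C\left(\frac{\Theta}{r}+r\right)^2.
\]
\end{Lemma}
\begin{proof}
Set $\kappa:=2Mr^2$. After replacing $u$, $f$, and $g$ by $u(x_0+r\,\cdot)$, $r^2f$, and $r^2g(x_0+r\,\cdot)$, we may assume that $x_0=0$, $r=1$, $|g|\le\kappa$, and $\Delta u\le\kappa$. In particular,
\begin{equation}\label{absD}
|\Delta u|\le 2\kappa-\Delta u.
\end{equation}
We must bound the left-hand side by $C(\Theta+\kappa)^2$, with $C$ depending only on $N$.

\emph{Step 1.} Take $\theta\in C^\infty_c(B_2)$ with $0\le\theta\le 1$ and $\theta=1$ on $B_1$. Set
\[
\eta:=\theta^{N+1},\qquad J:=\int|\nabla u|^2\theta^{2N}\,dx+\kappa^2,\qquad\mathcal A^2:=|D^2u|^2-|\nabla|\nabla u||^2.
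\]
Since $f(u)\in C^1$, we have
\[
\int f'(u)|\nabla u|^2\eta^2\,dx=-\int f(u)\Div(\eta^2\nabla u)\,dx=\int(\Delta u+g)\Div(\eta^2\nabla u)\,dx.
\]
Moreover,
\[
\int\Delta u\,\Div(\eta^2\nabla u)\,dx=\int\left(|D^2u|^2\eta^2+D^2u\,\nabla u\cdot\nabla\eta^2\right)dx.
\]
This holds for smooth functions, and hence for $C^2$ functions. Thus \eqref{stab} with $\xi=|\nabla u|\eta$ gives
\[
\int\mathcal A^2\eta^2\,dx\le\int|\nabla u|^2|\nabla\eta|^2\,dx-\int g\Div(\eta^2\nabla u)\,dx.
\]
By \eqref{absD}, $\int|\Delta u|\eta^2\,dx\le C\kappa+\int|\nabla u||\nabla\eta^2|\,dx$. Therefore
\begin{equation}\label{SZ}
\int\mathcal A^2\eta^2\,dx\le CJ.
\end{equation}

\emph{Step 2.} Where $\nabla u\ne 0$, use an orthonormal basis whose first vector is $\nabla u/|\nabla u|$. Then $\mathcal A^2=\sum_{i\ge 2}\sum_j u_{ij}^2$. Hence $|u_{11}-\Delta u|\le C\mathcal A$ and $|D^2u|\le|\Delta u|+C\mathcal A$. By \eqref{absD},
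\[
\Div(|\nabla u|\nabla u)=|\nabla u|(\Delta u+u_{11})\le|\nabla u|(-2|\Delta u|+4\kappa+C\mathcal A).
\]
The left-hand side vanishes where $\nabla u=0$. Multiplying by $\eta^2$, integrating, and using \eqref{SZ}, we obtain
\[
\int|\nabla u||D^2u|\eta^2\,dx\le CJ.
\]
The Sobolev inequality for $|\nabla u|^2\eta^2\in W^{1,1}$ then gives $\|\eta\nabla u\|_{L^q}^2\le CJ$. By the H\"older inequality,
\[
\|\theta^N\nabla u\|_{L^2}\le\|\eta\nabla u\|_{L^q}^{N/(N+1)}\|\nabla u\|_{L^1(B_2)}^{1/(N+1)}.
\]
It follows that $J\le C(\|\nabla u\|_{L^1(B_2)}+\kappa)^2$.

\emph{Step 3.} It remains to show that $\|\nabla u\|_{L^1(B_2)}\le C(\Theta+\kappa)$. Let $\theta_1\in C^\infty_c(B_4)$ be a nonnegative radial function equal to $1$ on $B_3$. By \eqref{absD},
\[
\int_{B_3}|\Delta u|\,dx\le C\kappa+\int\nabla u\cdot\nabla\theta_1\,dx=C\kappa-\int u\Delta\theta_1\,dx.
\]
The two expressions together give $\|\Delta u\|_{L^1(B_3)}\le C(\Theta+\kappa)$. Write $u=P+W$ in $B_3$, where $P$ is the Newtonian potential of $-\Delta u\,\mathbf 1_{B_3}$ and $W$ is harmonic. Then $\|P\|_{W^{1,1}(B_3)}\le C(\Theta+\kappa)$. Hence at least one of the harmonic functions $W$ and $Z:=x\cdot\nabla W$ has $L^1(B_3)$ norm at most $C(\Theta+\kappa)$. Since $\nabla W(x)=\int_0^1(\nabla Z)(sx)\,ds$, in both cases $|\nabla W|\le C(\Theta+\kappa)$ in $B_2$. This proves the lemma.
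\end{proof}

The next two lemmas compare the energy with the boundary flux
\[
\mathcal F:=\int_{\partial\Omega}(\partial_\nu u)^2\,dS.
\]

\begin{Lemma}\label{layer}
For all small $\delta>0$,
\[
\int_\Omega|\nabla u|^2\,dx\le C\delta\mathcal F+C_\delta,
\]
where $C$ is independent of $\delta$, and $C_\delta$ is independent of $u$ and $g$.
\end{Lemma}
\begin{proof}
By \eqref{super}, $U:=u+2M\tau$ is nonnegative and superharmonic. Let $d:=d(x)<\delta$, let $\sigma(x)$ be the boundary point nearest to $x$, and set $m:=\fint_{B(x,d/2)}U$. For $|y-x|\le d/4$, the mean value inequality on $B(y,3d/4)$ gives $U(y)\ge cm$. We compare $U$ with a radial harmonic function on $B(x,d)\setminus B(x,d/4)$. Since $U(\sigma(x))=0$, this yields $m\le Cd\,|\partial_\nu U(\sigma(x))|$. Hence
\[
\fint_{B(x,d/2)}|u|\,dy\le Cd\left(|\partial_\nu u(\sigma(x))|+1\right).
\]
By Lemma~\ref{local},
\[
\fint_{B(x,d(x)/8)}|\nabla u|^2\,dy\le C\left(|\partial_\nu u(\sigma(x))|^2+1\right).
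\]
Integrate this over $\{x\in\Omega:d(x)<\delta\}$. If $d(y)<\delta/2$ and $|x-y|<d(y)/9$, then $y\in B(x,d(x)/8)$ and $d(x)<10d(y)/9<\delta$. Thus the Fubini theorem gives
\[
\int_{\{d<\delta/2\}}|\nabla u|^2\,dy\le C\delta(\mathcal F+1).
\]
On $\{d\ge\delta/2\}$, the energy is at most $C_\delta$ by Lemma~\ref{local} and $\|u\|_{L^1}\le M$.
\end{proof}

\begin{Lemma}\label{flux}
$\mathcal F\le C\left(\int_\Omega|\nabla u|^2\,dx+1\right)$.
\end{Lemma}
\begin{proof}
Fix a ball $B=B(x_0,r)$ with $B(x_0,4r)\subset\Omega$, and set $F(s):=\int_0^sf$. By Lemma~\ref{local},
\[
\int_B|\nabla F(u)|\,dx\le\int_B(|\Delta u|+M)|\nabla u|\,dx\le C.
\]
We have $|u|\le 2M/|B|$, and hence $|F(u)|\le C$, on at least half of $B$. The Poincar\'e inequality gives
\begin{equation}\label{FB}
\int_B|F(u)|\,dx\le C.
\end{equation}
Fix $\chi\in C^\infty_c(B)$ with $\chi\ge 0$ and $\chi\not\equiv 0$. Let $\psi$ solve $-\Delta\psi=\chi$ in $\Omega$, $\psi=0$ on $\partial\Omega$, and set $Y:=-\nabla\psi\in C^1(\cO;\R^N)$. Then $\Div Y=\chi$, and $Y\cdot\nu\ge c$ on $\partial\Omega$ by the Hopf lemma. Multiplying the equation by $Y\cdot\nabla u$, we obtain the Rellich identity
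\[
\frac12\int_{\partial\Omega}(\partial_\nu u)^2\,Y\cdot\nu\,dS=\int_\Omega\left(DY\nabla u\cdot\nabla u-\frac{\chi}{2}|\nabla u|^2+\chi F(u)-g\,Y\cdot\nabla u\right)dx.
\]
The lemma follows from this and \eqref{FB}.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{energy}}]
Insert Lemma~\ref{flux} into Lemma~\ref{layer}, and fix $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{Thm1}}]
Assertion (i) is contained in Proposition~\ref{basic}. By the same proposition, the functions $u^t$ with $t^*-1\le t<t^*$ satisfy \eqref{stab} and \eqref{H}, with $g=h+t\phi$ and a common constant $M$. By Proposition~\ref{energy}, they increase to a function $u^*\in H^1_0(\Omega)$ and converge to it weakly in $H^1_0(\Omega)$. Since $u^t\ge-C$ and $f(u^t)\ge-M$,
\[
\int_\Omega|u^t||f(u^t)|\,dx\le\int_\Omega u^tf(u^t)\,dx+C=\int_\Omega\left(|\nabla u^t|^2-gu^t\right)dx+C\le C.
\]
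Hence $\{f(u^t)\}$ is uniformly integrable, and $f(u^t)\to f(u^*)$ in $L^1(\Omega)$. This proves (ii).
\end{proof}

\section{Uniform Morrey estimates}\label{secmor}
Set
\[
a:=\begin{cases}N-2&\text{if }N\le 10,\\ 2+2\sqrt{N-1}&\text{if }N\ge 11,\end{cases}\qquad b:=N-2+a-\frac{a^2}{4}.
\]
Then $a\le N-2$. Moreover, $b=(N-2)(10-N)/4>0$ for $3\le N\le 9$, and $b=0$ for $N\ge 10$. Our aim in this section is the following estimate.

\begin{Proposition}\label{morrey}
Assume \eqref{stab} and \eqref{H}. Then
\[
\int_{B(x_0,r)}|\nabla u|^2\,dx\le Cr^a\qquad\text{for all }x_0\in\cO,\ 0<r\le 1.
\]
\end{Proposition}

Let $w$ solve $-\Delta w=g$ in $\Omega$, $w=0$ on $\partial\Omega$. By the Schauder estimates, $\|w\|_{C^2(\cO)}\le C$. We move $x_0$ to the origin and treat two cases together.
\begin{enumerate}[label={\rm(\Roman*)}]
\item $x_0\in\Omega$ and $R\le d(x_0)$. We set $D_r:=B_r$, $\Gamma:=\emptyset$, and $A:=I$.
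\item $x_0\in\partial\Omega$. After a rotation, $\Omega$ is given near $0$ by $x_N>\omega(x')$, with $\omega\in C^3$, $\omega(0)=0$, and $\nabla\omega(0)=0$. We pass to the coordinates $(x',x_N-\omega(x'))$, whose Jacobian is $1$, and call them $x$ again. We set $D_r:=B_r\cap\{x_N>0\}$ and $\Gamma:=\{x_N=0\}$. The Laplacian becomes $\Div(A\nabla\,\cdot)$, where $A$ is symmetric, $A(0)=I$, and $\|A\|_{C^2}\le C$.
\end{enumerate}
In both cases we write
\[
\cL:=\Div(A\nabla\,\cdot),\qquad X:=x\cdot\nabla,\qquad E(r):=r^{-a}\int_{D_r}|\nabla u|^2\,dx.
\]
Then $-\cL(u-w)=f(u)$ in $D_R$, and \eqref{stab} holds with $A\nabla\xi\cdot\nabla\xi$ in place of $|\nabla\xi|^2$. If a $C^1$ function $z$ vanishes on $\Gamma$, then so does $Xz$.

\begin{Lemma}\label{dilation}
Let $N\ge 3$. There is $R_0\in(0,1)$, independent of $x_0$, $u$, and $g$, such that in both cases and for $0<R\le R_0$,
\[
\sup_{0<r\le R}E(r)+b\int_{D_{R/4}}\frac{(Xu)^2}{|x|^{a+2}}\,dx\le C(E(R)+R).
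\]
\end{Lemma}
\begin{proof}
Let $0<\rho<R/4$. Let $\chi$ be a smooth cutoff function with $\chi=1$ on $B_{R/4}$, $\operatorname{supp}\chi\subset B_{R/2}$, and $|\nabla\chi|\le C/R$. Set
\[
\eta:=\chi\max\{|x|,\rho\}^{-a/2},\qquad\zeta:=\eta^2.
\]
Then
\begin{equation}\label{weights}
\zeta+|x||\nabla\zeta|+|x|^2|\nabla\eta|^2\le C|x|^{-a}.
\end{equation}
Unless otherwise indicated, integrals are taken over $D_{R/2}$.

\emph{Step 1: two identities.} Let $S$ be a symmetric $C^1$ matrix field and let $y,z\in C^2(\overline{D_R})$. We use $\nabla Xz=X\nabla z+\nabla z$ and integrate the term $\zeta X(S\nabla y\cdot\nabla z)$ by parts. No boundary term appears, since $x$ is tangent to $\Gamma$. The result is
\begin{equation}\label{R}
\int S\nabla y\cdot\nabla(\zeta Xz)\,dx+\int S\nabla z\cdot\nabla(\zeta Xy)\,dx=\mathcal R_S(y,z),
\end{equation}
where
\begin{align*}
\mathcal R_S(y,z):={}&\int(Xz\,S\nabla y+Xy\,S\nabla z)\cdot\nabla\zeta\,dx\\
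&-\int\big[((N-2)\zeta+X\zeta)S+\zeta\,XS\big]\nabla y\cdot\nabla z\,dx.
\end{align*}
Next, set $\tilde A:=2A-XA$. For smooth $z$ we have $X\cL z=\cL Xz-\Div(\tilde A\nabla z)$. Since $Xu=0$ on $\Gamma$, it follows that
\begin{equation}\label{I}
\mathcal I(z):=\int\cL z\,\Div(x\zeta Xu)\,dx=\int(A\nabla Xz-\tilde A\nabla z)\cdot\nabla(\zeta Xu)\,dx.
\end{equation}
By approximation, \eqref{I} holds for all $z\in C^2(\overline{D_R})$.

\emph{Step 2: stability.} The Lipschitz function $\xi:=\eta Xu$ vanishes on $\partial D_{R/2}$. We have
\[
\int f'(u)\xi^2\,dx=\int\zeta Xu\,X[f(u)]\,dx=-\int f(u)\Div(x\zeta Xu)\,dx=\mathcal I(u)-\mathcal I(w)
\]
and
\[
\int A\nabla\xi\cdot\nabla\xi\,dx=\int(Xu)^2A\nabla\eta\cdot\nabla\eta\,dx+\int A\nabla Xu\cdot\nabla(\zeta Xu)\,dx.
\]
Thus stability, \eqref{I}, and \eqref{R} give
\[
0\le\int(Xu)^2A\nabla\eta\cdot\nabla\eta\,dx+\frac12\mathcal R_{\tilde A}(u,u)+\mathcal I(w).
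\]
Since $|A-I|+|\tilde A-2I|+|X\tilde A|\le C|x|$, we deduce from \eqref{weights} that
\begin{multline}\label{main}
\int\Big[((N-2)\zeta+X\zeta)|\nabla u|^2-2Xu\,\nabla u\cdot\nabla\zeta-(Xu)^2|\nabla\eta|^2\Big]dx\\
\le\mathcal I(w)+C\int|x|^{1-a}|\nabla u|^2\,dx.
\end{multline}
On $D_\rho$, the integrand on the left equals $(N-2)\rho^{-a}|\nabla u|^2$. On $D_{R/4}\setminus D_\rho$, it equals
\[
|x|^{-a}\left[(N-2-a)|\nabla u|^2+\left(2a-\frac{a^2}{4}\right)\frac{(Xu)^2}{|x|^2}\right]\ge b\,\frac{(Xu)^2}{|x|^{a+2}}.
\]
On the rest of $D_{R/2}$, it is at least $-CR^{-a}|\nabla u|^2$.

\emph{Step 3: the forcing term.} Let $z$ be smooth and vanish on $\Gamma$. By \eqref{R} and an integration by parts,
\[
\int A\nabla z\cdot\nabla(\zeta Xu)\,dx=\int\zeta Xz\,\cL u\,dx+\mathcal R_A(u,z).
\]
Both sides are continuous in $z$ for the $C^1$ norm. By mollification, preceded in case (II) by odd reflection, the identity holds for $z=Xw$. Hence, by \eqref{I},
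\[
\mathcal I(w)=\int\zeta\,X(Xw)\,\cL u\,dx+\mathcal R_A(u,Xw)+\int\zeta Xu\,\Div(\tilde A\nabla w)\,dx.
\]
Only two derivatives of $w$ appear here. Using \eqref{weights} and $|\nabla u|\le|x||\nabla u|^2+|x|^{-1}$, we obtain
\begin{equation}\label{Iw}
|\mathcal I(w)|\le C\int|x|^{1-a}\left(|\cL u|+|\nabla u|^2+|x|^{-2}\right)dx.
\end{equation}

\emph{Step 4: absorption.} Set $\beta(s):=\min\{s_+,1\}$. Where $u\le 1$, we have $|\cL u|\le C$ by \eqref{super} and the continuity of $f$. Since $\cL u\le 2M$ everywhere, it follows that
\[
|\cL u|\le-\beta(u)\cL u+C.
\]
Let $r\le R/2$. Multiply by a cutoff function that equals $1$ on $B_r$ and is supported in $B_{2r}$, and integrate by parts, noting that $\beta(u)=0$ on $\Gamma$. This gives
\[
\int_{D_r}|\cL u|\,dx\le C\int_{D_{2r}}\left(|\nabla u|^2+r^{-2}\right)dx.
\]
Set $\mathcal M:=\sup_{0<r\le R}E(r)$, which is finite because $u\in C^1$. Since $a\le N-2$, the part of the integral in \eqref{Iw} over $D_r\setminus D_{r/2}$ is at most $Cr(\mathcal M+1)$. Summing over dyadic $r$, we see that the right-hand side of \eqref{main} is at most $CR(\mathcal M+1)$. Therefore
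\[
(N-2)E(\rho)+b\int_{D_{R/4}\setminus D_\rho}\frac{(Xu)^2}{|x|^{a+2}}\,dx\le CE(R)+CR(\mathcal M+1).
\]
For $R/4\le\rho\le R$ we simply have $E(\rho)\le 4^aE(R)$. Hence $\mathcal M\le C(E(R)+R)+CR\mathcal M$. If $R_0$ is small, then $\mathcal M\le C(E(R)+R)$. Letting $\rho\to 0$ in the last display completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{morrey}}]
If $N=2$, then $a=0$ and the claim is Proposition~\ref{energy}. Let $N\ge 3$. For $r$ bounded away from zero, the claim again follows from Proposition~\ref{energy}. For $x_0\in\partial\Omega$ and small $r$, it follows from case (II) of Lemma~\ref{dilation} with $R=R_0$, since the change of coordinates is uniformly bi-Lipschitz.

Let $x_0\in\Omega$ and $R:=\min\{d(x_0),R_0\}$. If $r\ge R$, then either $r\ge R_0$, or $B(x_0,r)$ lies in a ball of radius $2r$ centered on $\partial\Omega$. So the claim holds for $r\ge R$. In particular $E(R)\le C$, and case (I) of Lemma~\ref{dilation} gives the claim for $r<R$.
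\end{proof}

\section{Uniform $L^\infty$ estimates}\label{secinf}
We now use the growth condition.

\begin{Proposition}\label{Linf}
Assume \eqref{stab}, \eqref{H}, and \eqref{G}. Then $\|u\|_{C^{2,\alpha}(\cO)}\le C$.
\end{Proposition}

By elliptic regularity and \eqref{super}, it is enough to bound $u$ from above. We treat low and high dimensions separately.

\begin{Lemma}\label{low}
If $N\le 9$, then $u\le C$ in $\Omega$.
\end{Lemma}
\begin{proof}
Let $R_0$ be as in Lemma~\ref{dilation} (any small number if $N=2$). Let $x_0\in\Omega$ and $R:=\min\{d(x_0),R_0\}$. We claim that
\begin{equation}\label{avg}
\fint_{B(x_0,R)}|u|\,dx\le C.
\end{equation}
This is clear if $R=R_0$. Otherwise $B(x_0,R)\subset B(\sigma,2R)$ for some $\sigma\in\partial\Omega$, and $u$ vanishes on a fixed fraction of the larger ball. Then \eqref{avg} follows from the Poincar\'e inequality and Proposition~\ref{morrey}, since $a=N-2$.

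If $N=2$, then $q=4>N$ in Lemma~\ref{local}. That lemma with $r=R/4$, together with \eqref{avg} and the Morrey inequality, gives $|u(x_0)|\le C$.

Let $3\le N\le 9$. We use the notation of case (I) and set $r_j:=2^{-j}R$. By Lemma~\ref{local} and the Cauchy--Schwarz inequality,
\[
E(r_j)\le Cr_j^{-N}\int_{B_{4r_j}}(Xu)^2\,dx+Cr_j^4\qquad\text{for }j\ge 2.
\]
Sum over $j\ge k+4$, and apply Lemma~\ref{dilation} with radius $r_k$. Since $b>0$, we get
\[
\sum_{j\ge k+4}E(r_j)\le C\int_{B_{r_k/4}}\frac{(Xu)^2}{|x|^N}\,dx+Cr_k\le C(E(r_k)+r_k).
\]
Also $E(r_j)\le CE(r_k)$ for $k\le j\le k+3$. Hence the tails $\Sigma_k:=\sum_{j\ge k}(E(r_j)+r_j)$ satisfy
\[
\Sigma_k\le C_1(E(r_k)+r_k)=C_1(\Sigma_k-\Sigma_{k+1})
\]
with a constant $C_1>1$. Since $E(R)\le C$ by Proposition~\ref{morrey}, it follows that $E(r_k)\le\Sigma_k\le C(1-1/C_1)^k$. By the Poincar\'e inequality,
\[
\left|u(x_0)-\fint_{B(x_0,R)}u\,dx\right|\le C\sum_{k\ge 0}E(r_k)^{1/2}\le C.
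\]
Together with \eqref{avg}, this proves the lemma.
\end{proof}

\begin{Lemma}\label{high}
If $N\ge 10$ and \eqref{G} holds, then $u\le C$ in $\Omega$.
\end{Lemma}
\begin{proof}
Set $\gamma:=(N-2-a)/2$. Then $\gamma=0$ if $N=10$. If $N\ge 11$, then $\gamma>0$ and $p_{JL}=1+2/\gamma$.

We may assume that $m:=\max u=u(x_0)>0$. By Proposition~\ref{morrey} and the Poincar\'e inequality, the averages of $u_+$ over $B(x_0,r)$ and $B(x_0,r/2)$ differ by at most $Cr^{-\gamma}$ for $r\le 1$. Its average over $B(x_0,1)$ is at most $C$. Hence, for $0<r\le 1$,
\[
\fint_{B(x_0,r)}u_+\,dx\le\begin{cases}C\log(2/r)&\text{if }N=10,\\ Cr^{-\gamma}&\text{if }N\ge 11.\end{cases}
\]
Set $K:=M+\max_{[0,m]}|f|\ge 1$. By Kato's inequality, $-\Delta u_+\le K$ in $\mathcal D'(\R^N)$. Therefore
\[
m\le\fint_{B(x_0,r)}u_+\,dx+Kr^2.
\]
Taking $r=K^{-1/(2+\gamma)}$, we obtain
\[
m\le C(1+\log K)\quad\text{if }N=10,\qquad m\le CK^{1/p_{JL}}\quad\text{if }N\ge 11.
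\]
By \eqref{G}, each right-hand side is $o(m)$ as $m\to\infty$. Thus $m\le C$.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{Linf}}]
Lemmas~\ref{low} and \ref{high} and \eqref{super} give $|u|\le C$. The $W^{2,q}$ and Schauder estimates then give the claim.
\end{proof}

\section{Proof of Theorem~\ref{Thm2}}\label{secT2}
\begin{proof}[Proof of assertion {\rm(i)}]
By Propositions~\ref{basic} and \ref{Linf}, the family $\{u^t\}_{t^*-1\le t<t^*}$ is bounded in $C^{2,\alpha}(\cO)$. Its limit as $t\uparrow t^*$ is a solution, so $t^*\in\mathcal T$. By Proposition~\ref{basic} (iii) and (iv), every solution with $t=t^*$ satisfies \eqref{stab} and \eqref{H} with a common $M$. Hence these solutions are bounded in $C^{2,\alpha}(\cO)$, by Proposition~\ref{Linf}.

Let $v:=u^{t^*}$, let $\psi>0$ be an eigenfunction for $\lambda(v)=0$, and let $u$ be any solution with $t=t^*$. Then
\[
0=\int_\Omega(u-v)(-\Delta\psi-f'(v)\psi)\,dx=\int_\Omega\big(f(u)-f(v)-f'(v)(u-v)\big)\psi\,dx.
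\]
If $f$ is strictly convex, this forces $u=v$.
\end{proof}

\begin{proof}[Proof of assertion {\rm(ii)}]
Let $\mathcal X:=\{u\in C^1(\cO):u=0\text{ on }\partial\Omega\}$, and let
\[
\mathcal P:=\{u\in\mathcal X:u>0\text{ in }\Omega,\ \partial_\nu u<0\text{ on }\partial\Omega\}.
\]
The set $\mathcal P$ is open and convex. Let $\underline u$ be as in Lemma~\ref{subsuper} with $T=|t^*|+1$, and let $v:=u^{t^*}$. Choose $K\ge 0$ such that $f(s)+Ks$ is nondecreasing on $[\min\underline u,\max v]$. With Dirichlet boundary conditions, define
\[
\Psi_t(u):=(-\Delta+K)^{-1}\big(f(u)+Ku+h+t\phi\big)\qquad\text{for }u\in\mathcal X.
\]
The map $(t,u)\mapsto\Psi_t(u)$ is completely continuous, and the fixed points of $\Psi_t$ are the solutions to problem~\eqref{P}.

By assertion (i), there is an open ball $\mathcal B\subset\mathcal X$ centered at $0$ that contains all solutions with $t=t^*$. We take it so large that it also contains $\Psi_t(u)$ whenever $|t-t^*|\le 1$ and $\underline u\le u\le v$. Since $\Psi_{t^*}$ has no fixed point on $\partial\mathcal B$, by compactness there is $\varepsilon\in(0,1)$ such that $\Psi_t$ has none there for $|t-t^*|\le\varepsilon$. There are no solutions for $t>t^*$. By the homotopy invariance of the Leray--Schauder degree,
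\begin{equation}\label{deg0}
\deg(I-\Psi_t,\mathcal B,0)=0\qquad\text{for }|t-t^*|\le\varepsilon.
\end{equation}

Let $t^*-\varepsilon<t<t^*$, and set
\[
\mathcal O:=\{u\in\mathcal B:u-\underline u\in\mathcal P,\ v-u\in\mathcal P\}.
\]
If $\underline u\le u\le v$, then
\[
(-\Delta+K)(\Psi_t(u)-\underline u)\ge 1,\qquad(-\Delta+K)(v-\Psi_t(u))\ge(t^*-t)\phi>0.
\]
So $\Psi_t(u)\in\mathcal O$, by the strong maximum principle and the Hopf lemma. Thus $\mathcal O$ is a nonempty bounded open convex set with $\Psi_t(\overline{\mathcal O})\subset\mathcal O$, and hence $\deg(I-\Psi_t,\mathcal O,0)=1$. By \eqref{deg0} and additivity, $\Psi_t$ has one fixed point in $\mathcal O$ and another in $\mathcal B\setminus\overline{\mathcal O}$. Assertion (ii) follows with $t_*:=t^*-\varepsilon$.
\end{proof}

\section{Proof of Theorem~\ref{Thm3}}\label{secT3}
We choose $h$ so that problem~\eqref{P} with $t=0$ has an unbounded stable energy solution. Such a solution excludes classical ones, by an argument of Brezis and V\'azquez \cite{BV}.

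We may assume that $0\in\Omega$. For $\varepsilon\ge 0$, set
\[
V_\varepsilon(x):=\begin{cases}
\log\dfrac{2(N-2)}{|x|^2+\varepsilon}&\text{if }f(s)=e^s,\\[8pt]
\big(\beta(N-2-\beta)\big)^{1/(p-1)}(|x|^2+\varepsilon)^{-\beta/2}&\text{if }f(s)=s_+^p,
\end{cases}
\]
where $\beta:=2/(p-1)$ in the second case. In the first case we put $\beta:=0$. A direct computation gives
\begin{equation}\label{Veps}
-\Delta V_0=f(V_0)\quad\text{in }\R^N\setminus\{0\},\qquad-\Delta V_\varepsilon\ge f(V_\varepsilon)\quad\text{in }\R^N\text{ for }\varepsilon>0.
\end{equation}
In both cases $f'(V_0)=(\beta+2)(N-2-\beta)|x|^{-2}$, and our assumptions mean that $0\le\beta\le(N-4-2\sqrt{N-1})/2$. On this interval the product $(\beta+2)(N-2-\beta)$ increases to $(N-2)^2/4$. Hence
\begin{equation}\label{hardy}
f'(V_0)\le\frac{(N-2)^2}{4|x|^2}.
\end{equation}
For small $\delta\in(0,d(0)/2)$, take $\chi\in C^\infty_c(\Omega)$ with $0\le\chi\le 1$ and $\chi=1$ on $\{d\ge\delta\}$. Set $U:=\chi V_0$.

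\begin{Lemma}\label{Ustable}
If $\delta$ is small enough, then
\[
\int_\Omega f'(U)\xi^2\,dx\le\int_\Omega|\nabla\xi|^2\,dx\qquad\text{for all }\xi\in H^1_0(\Omega).
\]
\end{Lemma}
\begin{proof}
On $\{d<\delta\}$ we have $f'(U)\le C$, with $C$ independent of $\delta$. On $\{d\ge\delta\}$ we use \eqref{hardy}. By density and the Hardy inequality, we may assume that $\xi\in C^\infty_c(\Omega\setminus\{0\})$. Set $\theta:=|x|^{(N-2)/2}\xi$. By the Poincar\'e inequality in the strip $\{d<\delta\}$,
\[
\int_\Omega\left(|\nabla\xi|^2-\frac{(N-2)^2}{4|x|^2}\xi^2\right)dx=\int_\Omega|x|^{2-N}|\nabla\theta|^2\,dx\ge\frac{c}{\delta^2}\int_{\{d<\delta\}}\xi^2\,dx,
\]
with $c$ independent of $\delta$. It suffices to take $\delta$ with $c\delta^{-2}\ge C$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{Thm3}}]
Fix $\delta$ as in Lemma~\ref{Ustable}, and set $h:=-\Delta U-f(U)$ in $\cO\setminus\{0\}$. By \eqref{Veps}, $h$ vanishes on $\{d>\delta\}\setminus\{0\}$, so it extends to a function in $C^1(\cO)$.

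Let $t<0$ and $U_\varepsilon:=\chi V_\varepsilon$. On $\{d>\delta\}$ and outside $\operatorname{supp}\chi$, we have $-\Delta U_\varepsilon-f(U_\varepsilon)\ge h$. On the compact set $\operatorname{supp}\chi\cap\{d\le\delta\}$, we have $\phi\ge c$, and $-\Delta U_\varepsilon-f(U_\varepsilon)\to h$ uniformly as $\varepsilon\to 0$. Hence $U_\varepsilon$ is a supersolution for small $\varepsilon>0$. By Lemma~\ref{subsuper}, $(-\infty,0)\subset\mathcal T$.

Suppose that $u$ is a solution with $t=0$. Since $2+2\beta<N$, we have $U\in H^1_0(\Omega)$ and $|x|f(U)\in L^2(\Omega)$. By density and the Hardy inequality, $-\Delta U=f(U)+h$ holds in $H^{-1}(\Omega)$. Testing both equations with $z:=(U-u)_+\in H^1_0(\Omega)$, we get
\[
\int_\Omega|\nabla z|^2\,dx=\int_\Omega(f(U)-f(u))z\,dx.
\]
By convexity, $(f(U)-f(u))z\le f'(U)z^2$. The inequality is strict near the origin, where $U>\max\{u,0\}$. This contradicts Lemma~\ref{Ustable}.

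Thus $0\notin\mathcal T$. Since $\mathcal T$ is an interval, $\mathcal T=(-\infty,0)$. Hence $t^*=0$, and there is no solution with $t=t^*$.
\end{proof}

\end{document}
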